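\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\DC}{\operatorname{DC}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Periodic windows under forcing]
{Probabilistic Persistence of Periodic Windows under Quasi-periodic Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
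Experiments going back to 1983 indicate that quasi-periodic forcing cuts off
the period doubling cascade of the logistic map. We decide whether it cuts off
the whole bifurcation diagram, that is, whether the periodic windows that
survive a forcing of fixed amplitude have bounded period. The answer depends on
the frequency. For an open and dense set of frequencies the periods are bounded,
so every renormalization cascade, of whatever combinatorial type, is finite.
However, when the amplitude $\eps$ is small, there is a set of frequencies of
measure $1-O(|\eps|^{1/6})$ for which infinitely many windows survive, and the
family has attracting invariant curves of arbitrarily high period.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Periodic windows are dense in the real quadratic family \cite{GS}, \cite{L2},
and their nesting is described by renormalization. Windows of high period are
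very narrow, and one expects an external forcing to erase them. For
quasi-periodic forcing and the period doubling windows this was observed by
Kaneko \cite{K}, and by Arn\'eodo, Coullet and Spiegel \cite{ACS}: an invariant
torus doubles only finitely many times before it breaks down. This
\emph{truncation} has since been studied numerically and by renormalization
methods, see \cite{KFP}, \cite{JRT}, \cite{RJT1}, \cite{RJT2}.

These works concern the doubling cascade. They leave open what happens to the
rest of the diagram: does a forcing of fixed amplitude destroy \emph{all}
windows of sufficiently high period? Perturbation theory preserves any finite
collection of windows, but the admissible amplitude depends on the collection.
We know of no earlier result that answers the question for a small non-zero
amplitude and an irrational frequency.

In this paper we show that both answers occur. Truncation holds for
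topologically generic frequencies, while for weak forcing it fails with
probability close to one.

\medskip

Let $\T=\R/\Z$, and fix a non-constant real trigonometric polynomial $g$, for
instance $g(\theta)=\cos 2\pi\theta$. We consider the maps of the cylinder
$\T\times\R$
\begin{equation}\label{family}
 F(\theta,x)=(\theta+\om,\ x^2+c(\theta)),\qquad c(\theta)=a+\eps g(\theta).
\end{equation}
This is the additively forced logistic map in quadratic normal form. The
amplitude $\eps$ and the frequency $\om$ are fixed, and $a$ is the parameter.

\begin{defn}\label{defren}
The map $F$ is \emph{renormalizable with period} $p\ge2$ if there is a strip
$S=\{|x|\le r(\theta)\}$, with $r$ continuous and positive, such that
$$
 F^p(S)\subset S,\qquad F^j(S)\cap\operatorname{int}S=\emptyset
 \quad\text{for } 0<j<p.
$$
The parameters $a$ with this property form the \emph{windows of period} $p$.
We let $\PP(\eps,\om)$ be the set of periods for which such a parameter exists.
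\end{defn}

Each period allows only finitely many orderings of the strips $F^j(S)$. So
$\PP(\eps,\om)$ is finite exactly when finitely many combinatorial types of
windows survive. For $0<\gamma<1$, put
$$
 \DC(\gamma)=\{\om\in\T:\ \dist(k\om,\Z)\ge\gamma k^{-2}
 \text{ for all } k\ge1\}.
$$

\begin{thm}[Persistence]\label{persist}
There are $\kappa>0$ and $n_0$, depending only on $g$, with the following
property. If $\om\in\DC(\gamma)$ and $|\eps|\le\kappa\gamma^6$, then
$$
 3n+2\in\PP(\eps,\om)\quad\text{for all } n\ge n_0.
$$
More precisely, there are a parameter $a_*$ and intervals $W_n$ with
$$
 \dist(W_n,a_*)\asymp n^{-2},\qquad |W_n|\asymp n^{-3},
$$
such that for $a\in W_n$ the map $F$ is renormalizable with period $3n+2$, and
the circle $\{x=0\}$ is attracted by a cycle of $3n+2$ uniformly attracting
continuous curves.
\end{thm}

\begin{thm}[Generic truncation]\label{trunc}
Let $\eps\ne0$. Every rational $\om_0\in\T$ has a neighborhood $U$ such that
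$\bigcup_{\om\in U}\PP(\eps,\om)$ is finite.
\end{thm}

The second theorem needs no smallness of $\eps$. In particular, for an open and
dense set of frequencies, the number of times a map of the family can be
renormalized is bounded independently of $a$ and of the combinatorics. Together
the two theorems give

\begin{thm}[Probabilistic persistence]\label{dich}
For $\eps\ne0$, the set of frequencies $\om$ for which $\PP(\eps,\om)$ is
infinite is nowhere dense. It contains a compact set of Lebesgue measure at
least $1-C|\eps|^{1/6}$, where $C$ depends only on $g$.
\end{thm}

The windows of Theorem \ref{persist} lie side by side. We do not decide whether
an infinite \emph{nest} of windows can survive at a Diophantine frequency, see
the Appendix.

\medskip

The proof of Theorem \ref{persist} combines two classical tools. One is the
normal form of a quasi-periodic saddle-node \cite{Mo}, \cite{Ch}, \cite{BHTB}.
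The other is the control of long passages through a saddle-node \cite{NPT},
\cite{La}, \cite{DRV}. We prove the versions we need. Theorem \ref{trunc} rests
on a cross-ratio inequality that forbids such passages near a resonance, and on
the rigidity of compositions of quadratic maps. For the latter we use the
quasisymmetric rigidity theorem of the preprint \cite{CvS}, which extends
\cite{KSS}, together with Sullivan's pull-back argument \cite{Su} and the
approach of McMullen \cite{McM} and Shen \cite{She} to line fields. For bounded
combinatorics, the rigidity of compositions is due to Smania \cite{Sm}.

Both proofs are sketched in \S\ref{out}. A list of notation is given at the end.

\section{Outline}\label{out}

\subsection{Diophantine frequencies}
The map $x^2-7/4$ has a saddle-node cycle of period three. For slightly larger
parameters the critical orbit enters a narrow gate, crosses it in $m$ steps,
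and leaves. For suitable parameters it then returns to the critical point. The
periodic intervals obtained in this way have a definite size, although their
periods tend to infinity.

The entry and the exit take a bounded number of steps, so there the forcing
causes an error of order $\eps$. In the gate the steps are as short as $m^{-2}$,
far below $\eps$. In \S\ref{curve} we find a coordinate, depending on $\theta$,
in which the forcing is quadratically small compared with the length of a step.
In \S\ref{passage} we show that its total effect on the passage is then small,
uniformly in $m$. This gives Theorem \ref{persist} in \S\ref{windows}.

\subsection{Nearly rational frequencies}
In a window of period $p$, the critical orbits of all fibers have the same
itinerary up to time $p$. Suppose that $p\to\infty$ while the frequency tends to
a rational number. In the limit we obtain a family of compositions of quadratic
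maps, parametrized by $\theta$, in which all critical orbits have one itinerary
$\nu$.

If $\nu$ is not periodic, rigidity forces $c(\theta)$ to be constant
(\S\ref{rigidity}). If $\nu$ is periodic, the critical orbit over $\theta$
approaches a cycle with multiplier $\lambda(\theta)$. Before the limit is taken,
all critical orbits abandon this pattern at the same moment, when the phase has
advanced by about $\tau$. They leave along a repelling cycle with multiplier
$\Lambda$. Negative Schwarzian derivative gives two inequalities, which, up to a
fixed shift of the phase, read
$$
 \Lambda\cdot\lambda(\theta)\ge1,\qquad \Lambda\cdot\lambda(\theta+\tau)<1.
$$
So $\lambda$ decreases strictly along a rotation, which is impossible
(\S\ref{generic}).

\section{Preliminaries}\label{prelim}

We write $A\asymp B$ if $A/B$ lies between two positive constants. In
\S\S\ref{curve}--\ref{windows}, constants depend only on $g$.

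\subsection{Real maps}
The cross-ratio of four points $u_0,u_1,u_2,u_3$, listed in monotone order, is
$$
 \Cr(u_0,u_1,u_2,u_3)=\frac{|u_3-u_0|\,|u_2-u_1|}{|u_1-u_0|\,|u_3-u_2|}.
$$
A composition $P$ of maps $x^2+c$ has negative Schwarzian derivative. We use the
following facts, see \cite[Chapters II and IV]{MS}.

\begin{lem}\label{real}
Let $P$ be such a composition.
\begin{enumerate}
\item On an interval without critical points, $P$ does not decrease $\Cr$.
\item If $y\ne y'$ are fixed points in such an interval, then $P'(y)P'(y')<1$.
\item If $P$ maps a compact interval $I$ into itself, and all its iterates are
monotone on an interval $J\subset I$, then every orbit starting in $J$ converges
to a cycle.
\end{enumerate}
\end{lem}

The \emph{itinerary} of an orbit that avoids $0$ is its sequence of signs. Under
any sequence of maps $x^2+c_k$, the itinerary is a monotone function of the
initial point for the usual kneading order. A sequence of signs is
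\emph{admissible} if it is minimal among its shifts in this order. The next
lemma is the fullness of the quadratic family \cite{CE}, \cite{MS}.

\begin{lem}\label{full}
Every admissible non-periodic sequence of signs is the itinerary of the critical
value of a map $f_*=x^2+c_*$, $c_*\in[-2,1/4]$. All cycles of $f_*$ in $\C$ are
repelling. The preimages of $0$ are dense in the interval $I_*$ of real points
with bounded orbit.
\end{lem}

\begin{thm}[{\cite[Theorem 1.1]{CvS}}]\label{qs}
Suppose that two real-analytic self-maps of compact intervals have critical
points, have no parabolic cycles, and are conjugate by a homeomorphism that
matches the critical points and their orders. Then they are quasisymmetrically
conjugate.
\end{thm}

\subsection{Complex bounds}\label{cb}
Let $f=z^2+c$, $c\in[-2,1/4]$, have only repelling cycles. If $f$ is at most
finitely renormalizable, its Julia set $J(f)$ has zero area \cite{L1},
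\cite{Shi}.

If $f$ is infinitely renormalizable, its postcritical set is minimal. Almost
every orbit in $J(f)$ converges to this set \cite[Theorem 3.9]{McM}, and hence
accumulates at $0$. Moreover, $f$ has \emph{unbranched complex bounds}
\cite{LvS}, \cite{LY}. This means that there are quadratic-like renormalizations
$f^{s_n}:U_n\to V_n$ around $0$, with $s_n\to\infty$ and with the moduli of
$V_n\setminus\overline U_n$ bounded below, such that
\begin{equation}\label{unbr}
 f^j(0)\in V_n\quad\text{only if } s_n \text{ divides } j.
\end{equation}
Such maps form a compact family up to rescaling \cite[Theorem 5.8]{McM}. After
passing to a subsequence and restricting the ranges, we may therefore assume the
following. There are $A_n>0$ and a bounded Jordan domain $V$ such that
$V_n=A_nV$, the sets $A_n^{-1}U_n$ stay in a compact subset of $V$, and the maps
$$
 R_n(z)=A_n^{-1}f^{s_n}(A_nz)
$$
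converge to an even quadratic-like map $R:U\to V$ with connected Julia set. Here
$A_n\to0$, since otherwise a subsequence of $f^{s_n}$ would be bounded on a
fixed disk around $0\in J(f)$.

\subsection{The saddle-node of period three}\label{sn}
Let $f_a(x)=x^2+a$, $a_0=-7/4$, and $f=f_{a_0}$. Then
\begin{equation}\label{factor}
 f^3(x)-x=\Big(x^2-x-\frac74\Big)
 \Big(x^3+\frac12x^2-\frac94x-\frac18\Big)^2 .
\end{equation}
The cubic has three simple roots: $b\in(-0.06,-0.05)$, $b_1=f(b)<-1.7$, and
$b_2=f^2(b)>1.2$. At $a=a_0$ we have $\partial_af_a^3(b)=1+2b_2(1+2b_1)<0$. So
in the coordinates $u=b-x$, $t=a-a_0$, the map $f_a^3$ becomes
\begin{equation}\label{G0}
 G^0_t(u)=u+Au^2+Bt+O(|u|^3+|ut|+t^2),\qquad A,B>0.
\end{equation}

Let $w\approx-0.654$ be the negative solution of $f(w)=-\sqrt7/2$, so that
$f^2(w)=0$. The map $f^3$ is increasing on $[w,0]$. By (\ref{factor}), it
satisfies $f^3(x)<x$ there, except at $b$. Hence the points $f^{3k}(0)$ decrease
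to $b$, and there are points $w_k$ increasing to $b$ with
\begin{equation}\label{wk}
 f^{3k+2}(w_k)=0 .
\end{equation}
In particular, $0$ is not periodic.

\subsection{Small divisors}
Let $\om\in\DC(\gamma)$, and write $h^+(\theta)=h(\theta+3\om)$. Let
$\|\cdot\|_s$ be the supremum norm on $|\operatorname{Im}\theta|<s\le1$. If $e$
is real-analytic with zero mean, Fourier series give a real-analytic solution of
$h-h^+=e$ with zero mean and
\begin{equation}\label{coh}
 \|h\|_{s-\sigma}\le C\gamma^{-1}\sigma^{-3}\|e\|_s,\qquad 0<\sigma<s.
\end{equation}

\section{The Parabolic Curve}\label{curve}

In \S\S\ref{curve}--\ref{windows} we assume that
$$
 \om\in\DC(\gamma),\qquad |\eps|\le\eta\gamma^6,
$$
where $\eta>0$ is a small constant to be chosen in \S\ref{windows}. Until then,
all estimates are uniform in $\eta$. In the coordinates of (\ref{G0}), $F^3$ has
the form $(\theta,u)\mapsto(\theta+3\om,G_t(\theta,u))$, and
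$G-G^0=O(\eps)$ on the complex domain
$|\operatorname{Im}\theta|,|u|,|t|\le1$.

\begin{lem}\label{kam}
For small $\eta$ there are $t_*\in\R$ and real-analytic functions $\psi,\chi$ on
$\T$ such that
$$
 G_{t_*}(\theta,\psi)=\psi^+,\qquad
 \partial_uG_{t_*}(\theta,\psi)=e^{\chi^+-\chi},
$$
and $|t_*|+\|\psi\|_{1/2}+\|\chi\|_{1/2}=O(\eta\gamma^4)$.
\end{lem}

\begin{proof}
We apply Newton's method, starting from $(t,\psi,\chi)=0$. For a small triple,
consider the errors
$$
 E_1=G_t(\theta,\psi)-\psi^+,\qquad
 E_2=\log\partial_uG_t(\theta,\psi)+\chi-\chi^+,
$$
and let $E=\|E_1\|_s+\|E_2\|_s$. Initially $E=O(\eps)$. We look for a correction
$(\dot t,\,e^\chi\xi,\,\dot\chi)$ that solves
\begin{align}
 \xi-\xi^+ + e^{-\chi^+}\partial_tG\cdot\dot t&=-e^{-\chi^+}E_1,\label{N1}\\
 \dot\chi-\dot\chi^+ +\frac{\partial_u^2G}{\partial_uG}\,e^\chi\xi
 +\frac{\partial_t\partial_uG}{\partial_uG}\,\dot t&=-E_2.\label{N2}
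\end{align}
Since $\partial_uG\cdot e^\chi=e^{\chi^+}e^{E_2}$, these are the linearized
equations, except that a term $(e^{E_2}-1)\xi$ has been dropped from (\ref{N1}).

The mean of $e^{-\chi^+}\partial_tG$ is close to $B$. So averaging (\ref{N1})
determines $\dot t$, and then (\ref{coh}) determines $\xi$ up to an additive
constant. The mean of $e^\chi\partial^2_uG/\partial_uG$ is close to $2A$. So
averaging (\ref{N2}) determines this constant, and then (\ref{coh}) gives
$\dot\chi$.

On the strip of width $s-2\sigma$ the correction is
$O(\gamma^{-2}\sigma^{-6}E)$. By Taylor's formula, the new error is
$O(\gamma^{-4}\sigma^{-12}E^2)$. Take $\sigma=2^{-j-3}$ at step $j\ge0$. The
numbers $e_j=\gamma^{-4}E$ satisfy
$$
 e_{j+1}\le C\,2^{12j}e_j^2,\qquad e_0=O(\eta\gamma^2).
$$
For small $\eta$ it follows by induction that $e_j\le2^{-12j}e_0$. The sum of
the corrections is then $O(\gamma^2e_0)=O(\eta\gamma^4)$. So the triples remain
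small, and they converge on the strip of width $1/2$.
\end{proof}

Put $a_*=a_0+t_*$. From now on
$$
 t=a-a_*,\qquad \rho=\sqrt{t+u^2}\quad(t\ge0).
$$

\begin{prop}\label{nf}
There is $\delta>0$ such that the following holds for small $\eta$. Near
$\T\times\{b\}$ there is a real-analytic fiber coordinate $u$, depending on
$\theta$ and $t$, which is $O(\eta)$-close to $b-x$ in $C^1$. In this coordinate
the fiber maps of $F^3$ satisfy, for $|u|\le\delta$ and $0\le t\le\delta^2$,
\begin{align*}
 G_t(\theta,u)&=u+X_t(u)+O(\eta\rho^4),\\
 \partial_uG_t(\theta,u)&=1+X_t'(u)+O(\rho^3).
\end{align*}
The function $X$ does not depend on $\theta$, is bounded in $C^2$ as a function
of $(t,u)$, and satisfies $X_t\asymp\rho^2$ and $X'_t=O(\rho)$.
\end{prop}

\begin{proof}
Give the monomial $u^it^j$ the weight $i+2j$. Replace $u$ by
$e^{-\chi}(u-\psi)$. By Lemma \ref{kam}, the Taylor series of $G_t(\theta,u)-u$
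now contains only monomials of weight at least $2$. Moreover,
$G-G^0=O(\eta\gamma^4)$ on a fixed complex domain.

We treat the monomials $u^2,\ t,\ u^3,\ ut$ in this order. Let $e(\theta)$ be
the coefficient of the current monomial $u^it^j$, minus its mean. Solve
$h-h^+=e$, and replace $u$ by $u+h(\theta)u^it^j$. This adds $h^+-h$ to the
coefficient of $u^it^j$, which becomes constant. All other changes have higher
weight. Since $G^0$ does not depend on $\theta$, (\ref{coh}) shows that each
step multiplies the bound on $G-G^0$ by $O(\gamma^{-1})$, on a smaller fixed
domain. After the four steps, $G-G^0=O(\eta)$, and the total change of
coordinate is $O(\eta)$-close to the identity.

Let $u+X_t(u)$ be the mean of $G_t(\theta,u)$ over $\theta$. The difference
$G_t-u-X_t$ is $O(\eta)$ on a fixed complex domain and contains only monomials
of weight at least $4$. This gives both estimates. Finally,
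$X_t=A'u^2+B't+O(\rho^3)$, with $A',B'$ close to $A,B$.
\end{proof}

We fix $\delta<0.005$ so small that $X_t\le\rho/4$ and $|X_t'|\le1/4$.

\section{The Passage}\label{passage}

By \S\ref{sn}, we can fix $k_1,k_2\ge1$ such that
$$
 u_{\rm in}=b-f^{3k_1}(0)\in(-\delta/2,0),\qquad
 u_{\rm out}=b-w_{k_2}\in(0,\delta/2).
$$

\begin{prop}\label{pass}
For every large $m$ there is $t_m\asymp m^{-2}$ with the following property. Let
$\eta$ and $\sigma$ be small, and suppose that
$$
 |t-t_m|\le\eta\,t_m^{3/2},\qquad |v_0-u_{\rm in}|\le\sigma .
$$
Then, for every $\theta$, the coordinates $v_j$ of the points
$F^{3j}(\theta,v_0)$, $0\le j\le m$, lie in $[-\delta,\delta]$, and
$$
 v_m=u_{\rm out}+O(\sigma+\eta),\qquad
 \frac{\partial v_m}{\partial v_0}\asymp1 .
$$
The constants do not depend on $m$.
\end{prop}

\begin{proof}
For small $t>0$, consider the averaged orbit
$$
 u_0=u_{\rm in},\qquad u_{j+1}=u_j+X_t(u_j),
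$$
until it reaches $[u_{\rm out},\delta]$. Put $\rho_j=\rho(u_j)$. The $j$-th step
has length $\asymp\rho_j^2$, and $\rho\asymp\rho_j$ along it. Comparing sums
with integrals, we obtain
\begin{equation}\label{sums}
 \sum\rho_j^2\asymp1,\qquad
 \sum1\asymp\int\frac{du}{\rho^2}\asymp t^{-1/2},\qquad
 \sum\rho_j^{-2}\asymp\int\frac{du}{\rho^4}\asymp t^{-3/2}.
\end{equation}
Let $t_m$ be the smallest $t$ for which the orbit reaches
$[u_{\rm out},\delta]$ within $m$ steps. For this value, $u_m=u_{\rm out}$.
Otherwise the orbit would pass strictly beyond $u_{\rm out}$ within $m$ steps,
and $t$ could be decreased. By (\ref{sums}), $t_m\asymp m^{-2}$.

From now on $u_j$, $\rho_j$ and $X$ refer to $t_m$. Taylor's formula gives
\begin{equation}\label{step}
 X(u_{j+1})=X(u_j)\big(1+X'(u_j)+O(\rho_j^2)\big).
\end{equation}
We measure the displacement of the true orbit in units of one step:
$$
 d_j=\frac{|v_j-u_j|}{X(u_j)}.
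$$
Suppose that $d_j\le1$. Then $|v_j|\le\delta$ and
$\sqrt{t+v_j^2}\asymp\rho_j$. By Proposition \ref{nf},
$$
 v_{j+1}-u_{j+1}=\big(1+X'(u_j)+O(\rho_j^2)\big)(v_j-u_j)
 +O(\eta\rho_j^4+\eta t_m^{3/2}).
$$
Dividing by (\ref{step}), we get
$$
 d_{j+1}\le(1+C\rho_j^2)\,d_j+C\eta\big(\rho_j^2+t_m^{3/2}\rho_j^{-2}\big).
$$
Since $d_0=O(\sigma)$, (\ref{sums}) shows by induction that
$d_j\le C'(\sigma+\eta)\le1$ for all $j\le m$. This proves the estimate for
$v_m$.

Similarly, the derivative of the $j$-th fiber map at $v_j$ equals
$$
 1+X'(u_j)+O(\rho_j^2)=\frac{X(u_{j+1})}{X(u_j)}\,e^{O(\rho_j^2)}.
$$
The product telescopes, and is comparable to
$X(u_{\rm out})/X(u_{\rm in})\asymp1$.
\end{proof}

\begin{rem}
A forcing term of weight $3$ would contribute $\eta\sum\rho_j\asymp\eta\log m$
to the bound on $d_m$. This is why the terms of weight $3$ were averaged in
Proposition \ref{nf}.
\end{rem}

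\section{Persistent Windows}\label{windows}

\begin{proof}[Proof of Theorem \ref{persist}]
Let $n=k_1+m+k_2$ and $p=3n+2$, and define
$$
 W_n=\{a_*+t:\ |t-t_m|\le\eta\,t_m^{3/2}\}.
$$
Take $a\in W_n$ and $S=\T\times[-r,r]$, with $r$ a small constant. We follow $S$
through three stages.

\emph{Entry.} The fiber maps of $F^{3k_1}$ are even, bounded in $C^2$, and
$O(\eta+t)$-close to $f^{3k_1}$. So a point $(\theta,x)\in S$ is sent to a point
with coordinate
$$
 v_0=u_{\rm in}+O(r^2+\eta+t),\qquad \partial v_0/\partial x=O(r).
$$

\emph{Passage.} By Proposition \ref{pass}, after $3m$ further steps the
coordinate is $v_m=u_{\rm out}+O(r^2+\eta+t)$, and
$\partial v_m/\partial x=O(r)$.

\emph{Exit.} The last $3k_2+2$ steps have bounded derivative and are
$O(\eta+t)$-close to $f^{3k_2+2}$. By (\ref{wk}), the fiber maps $\Phi_\theta$
of $F^p$ satisfy, on $[-r,r]$,
\begin{equation}\label{return}
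 |\Phi_\theta|\le C(r^2+\eta+t),\qquad |\Phi_\theta'|\le Cr .
\end{equation}

The intermediate images $F^j(S)$, $0<j<p$, stay at a definite distance from
$\{x=0\}$ when $r,\eta,t$ are small. Indeed, during the passage they are close
to the cycle $\{b,b_1,b_2\}$. During the entry and the exit they are close to
one of the finitely many non-zero points
$$
 f^i(0),\ \ 0<i\le3k_1,\qquad f^i(w_{k_2}),\ \ 0\le i<3k_2+2.
$$

Now fix $r$ smaller than this distance and such that $Cr\le1/4$. Then fix
$\kappa=\eta$ small and $n_0$ large, so that $C(\eta+t)\le r/4$ for $n\ge n_0$.
By (\ref{return}), $F$ is renormalizable with period $p$, and $F^p$ contracts
the fibers of $S$ uniformly. The graph transform is then a contraction on
continuous graphs in $S$. Its fixed point is an $F^p$-invariant curve that
attracts all of $S$. The period of this curve is exactly $p$, because its
intermediate images lie outside $S$. The estimates on $W_n$ follow from
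$t_m\asymp n^{-2}$.
\end{proof}

\section{Rigidity}\label{rigidity}

At a rational frequency with denominator $q$, the dynamics over an orbit of the
rotation is given by a periodic sequence of maps $f_k(x)=x^2+c_k$, $k\in\Z/q\Z$.
It has $q$ critical orbits, one starting at each time $k$.

\begin{prop}\label{rigid}
Suppose that the $q$ critical orbits are bounded and never return to $0$, and
that all critical values $c_k$ have the same non-periodic itinerary $\nu$. Then
all the $c_k$ are equal to a number $c_*$ that depends only on $\nu$.
\end{prop}

The proof requires the absence of line fields that are invariant only under an
iterate.

\begin{lem}\label{nolf}
Let $f=z^2+c$, $c\in[-2,1/4]$, have only repelling cycles. Let $\mu_k$,
$k\in\Z/q\Z$, be bounded Beltrami differentials supported on $J(f)$, with
$\mu_k=f^*\mu_{k+1}$. Then all $\mu_k$ vanish almost everywhere.
\end{lem}

\begin{proof}
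By \S\ref{cb}, we may assume that $f$ is infinitely renormalizable, and we use
the notation introduced there. Suppose that $\mu_0\not\equiv0$. Choose a
Lebesgue point $x$ of $\mu_0$ such that $\mu_0(x)\ne0$ and the orbit of $x$
accumulates at $0$. Let $j_n\ge0$ be its first entry time to $U_n$.

The pull-back of $V_n$ along $x,\dots,f^{j_n}(x)$ is univalent. Indeed, suppose
that the component around $f^i(x)$, $i<j_n$, contains $0$. By (\ref{unbr}),
$j_n-i$ is a multiple of $s_n$. So this component is an iterated preimage of
$V_n$ under the renormalization, and it lies in $U_n$. This contradicts the
choice of $j_n$.

We obtain univalent inverse branches $\Psi_n:V\to\C$ of $A_n^{-1}f^{j_n}$, with
$\Psi_n(z_n)=x$ for points $z_n$ in a compact subset of $V$. We have
$\Psi_n'(z_n)\to0$. Otherwise, by Koebe's theorem, a subsequence of $f^{j_n}$
would shrink a fixed disk around $x\in J(f)$ to a point. Along a subsequence,
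the maps $(\Psi_n-x)/|\Psi_n'(z_n)|$ converge to a univalent map $\Psi$ on $V$.
Since $x$ is a Lebesgue point,
\begin{equation}\label{flat}
 \Psi_n^*\mu_0\to\mu_0(x)\,\overline{\Psi'}/\Psi'
 \quad\text{in } L^1_{\rm loc}(V).
\end{equation}

On the domain of $R_n^2$, the differential $\Psi_n^*\mu_0$ is the pull-back by
$R_n^2$ of a rescaling of $\mu_{j_n+2s_n}$. Hence any two inverse branches of
$R_n^2$ pull it back to the same differential. Let $\zeta_1,\zeta_2$ be inverse
branches of $R^2$ on a disk $D\subset V$ free of critical values. By
(\ref{flat}), the holomorphic function
\begin{equation}\label{ratio}
 (\Psi\circ\zeta_1)'/(\Psi\circ\zeta_2)'
\end{equation}
is real on $D$. So it is a real constant.

Take a small disk $D$ with $R^2(0)$ on its boundary. If $R(0)\ne0$, the fiber of
$R^2$ over $R^2(0)$ consists of the critical point $0$ and the two regular
points $R^{-1}(-R(0))$. Choose $\zeta_1$ tending to $0$, and $\zeta_2$ tending
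to a regular point. Then (\ref{ratio}) tends to $\infty$ at $R^2(0)$. If
$R(0)=0$, then $R^2$ has local degree $4$ at $0$, and for two adjacent branches
(\ref{ratio}) tends to $\pm i$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
The point $c_k$ is the minimum of $f_k$, and every shift of $\nu$ is the
itinerary of a point in the image of $f_k$. So $\nu$ is admissible. Choose
$f_*=x^2+c_*$ by Lemma \ref{full}.

\emph{Semiconjugacy.} The polynomial $P_k=f_{k+q-1}\circ\dots\circ f_k$ has
connected Julia set. So the real points with bounded orbit form an interval
$I_k=[-\beta_k,\beta_k]$, and $f_k(I_k)\subset I_{k+1}$,
$f_k(\pm\beta_k)=\beta_{k+1}$.

Consider a maximal interval of monotonicity of $f_{k+j-1}\circ\dots\circ f_k$ in
$I_k$. Each endpoint of its image is either $\beta_{k+j}$ or a point of a
critical orbit. The interval is cut at the next step exactly when these
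endpoints have opposite signs, and this is decided by $\nu$. By induction on
$j$, we get order-preserving bijections from the iterated preimages of $0$ in
$I_k$ to those in $I_*$, compatible with the dynamics. The latter are dense in
$I_*$. So the bijections extend to continuous non-decreasing surjections
$$
 \pi_k:I_k\to I_*,\qquad \pi_{k+1}\circ f_k=f_*\circ\pi_k .
$$

\emph{Conjugacy.} Suppose that $P_0$ has a real attracting or parabolic cycle.
By Fatou's theorem its immediate basin contains a critical point. So for some
$k$ the point $0$ lies in a periodic Fatou component of $P_k$, all of whose
points converge to a real cycle. This component is simply connected and
symmetric with respect to $\R$, so its real trace is an interval $T$. All points
of the interval $\pi_k(T)$ converge to one cycle of $f_*$. This cycle is
repelling, so there are only countably many such points. Thus $\pi_k(T)=\{0\}$,
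and $0$ is periodic for $f_*$, which is false.

Hence all real cycles of the maps $P_k$ are repelling. By Lemma \ref{real}(3),
no $\pi_k$ collapses an interval. So $h_k=\pi_k^{-1}$ conjugates $f_*^q$ to
$P_k$. The real critical points of both maps are quadratic turning points, since
no critical orbit returns to $0$. The conjugacy is unique: it has to preserve
the fixed endpoint, hence the order of the turning points and of their
preimages. By Theorem \ref{qs}, each $h_k$ is quasisymmetric.

\emph{Pull-back.} The B\"ottcher coordinates give conformal maps $H_k$ near
$\infty$, real and tangent to the identity, with
$f_k\circ H_k=H_{k+1}\circ f_*$. Extend them to real-symmetric quasiconformal
homeomorphisms of $\C$ with $H_k=h_k$ on $I_*$.

Since $H_{k+1}(c_*)=c_k$, there is a lift $\tilde H_k$, increasing on $\R$, with
$f_k\circ\tilde H_k=H_{k+1}\circ f_*$. It has the same dilatation bound as
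$H_{k+1}$, and it agrees with $H_k$ on $I_*$ and near $\infty$. So the lifting
can be repeated. The successive lifts stabilize on the basin of $\infty$ of
$f_*$, which is dense in $\C$. By compactness they converge to quasiconformal
maps, again denoted $H_k$, which are conformal off $J(f_*)$ and satisfy
$f_k\circ H_k=H_{k+1}\circ f_*$ everywhere.

Their Beltrami differentials vanish by Lemma \ref{nolf}. So each $H_k$ is
affine. It fixes $0$ and is tangent to the identity at $\infty$. Hence $H_k$ is
the identity, and $c_k=c_*$.
\end{proof}

\section{Generic Truncation}\label{generic}

Fix $\eps\ne0$ and a rational $\om_0$ with denominator $q$. Suppose that Theorem
\ref{trunc} fails. Then there are maps $F_n$, with parameters $a_n$ and
frequencies $\om_n\to\om_0$, that are renormalizable with periods
$p_n\to\infty$.

\subsection{The limit}
Let $x_j^n:\T\to\R$ be the function whose graph is $F_n^j(\T\times\{0\})$, and
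let $r_n$ define the strip of $F_n$. Then
\begin{equation}\label{closest}
 |x^n_{p_n}|\le r_n\le|x_j^n|,\qquad 0<j<p_n .
\end{equation}
Since $\T$ is connected, each $x_j^n$ with $0<j<p_n$ has a constant sign
$\nu_j^n$.

A point with $|x|>2+\max|c|$ escapes to infinity under (\ref{family}). The
critical orbits of $F_n$ do not escape. Applied to $x_2^n$, this bounds $a_n$,
and then it bounds all the $x_j^n$ uniformly. Pass to a subsequence such that
$a_n$ converges and $\nu_j^n\to\nu_j$ for every $j\ge1$. Let $F$ be the limit
map, with frequency $\om_0$. For each $j$, the functions $x_j^n$ converge
uniformly to the corresponding function $x_j$ of $F$, and $\nu_jx_j\ge0$.

The function $x_j$ is a trigonometric polynomial of degree $2^{j-1}\deg g$, so
it has finitely many zeros. Call $\theta$ \emph{regular} if
$x_j(\theta+k\om_0)\ne0$ for all $j\ge1$ and $k\in\Z$. All but countably many
$\theta$ are regular. Over the orbit of a regular $\theta$, the critical orbits
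are bounded and never return to $0$, and all critical values have itinerary
$\nu=(\nu_j)_{j\ge1}$.

\begin{lem}
The sequence $\nu$ is periodic.
\end{lem}

\begin{proof}
Otherwise Proposition \ref{rigid} gives $c(\theta)=c_*$ for all regular
$\theta$, whereas $\eps g$ is not constant.
\end{proof}

\subsection{Entry}
Let $N$ be $2q$ times the period of $\nu$, and let $P_\theta$ be the fiber map of
$F^N$ over $\theta$. It maps this fiber to itself, and any $N$ consecutive signs
$\nu_j$ have product $+1$.

For regular $\theta$, put $y_k=x_{1+kN}(\theta)$, so that
$P_\theta(y_k)=y_{k+1}$. We have $y_0<y_1$, since $y_0$ is the critical value.
All the $y_k$ have itinerary $\nu$, so $P_\theta$ is increasing on the interval
they span. Hence they increase to a fixed point $y_\infty(\theta)$, and
\begin{equation}\label{noper}
 [y_0,y_1]\ \text{ contains no fixed point of } P_\theta .
\end{equation}
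By regularity, no periodic orbit over $\theta$ passes through $0$. Therefore
$$
 \lambda(\theta):=P_\theta'(y_\infty(\theta))\in(0,1].
$$
The function $\lambda$ is measurable, being a pointwise limit of continuous
functions.

\begin{lem}\label{hyp}
For all but finitely many regular $\theta$ we have $\lambda(\theta)<1$.
\end{lem}

\begin{proof}
The discriminant of $P_\theta(x)-x$ is a Laurent polynomial in
$z=e^{2\pi i\theta}$, and it vanishes when $\lambda(\theta)=1$. It suffices to
show that it is non-zero for large complex $z$. For such $z$, all the numbers
$|c(\theta+k\om_0)|$ are comparable to $M=|z|^{\deg g}$. The largest modulus $D$
on a periodic orbit satisfies $D^2\le D+O(M)$, so $D=O(\sqrt M)$. Then every
point of the orbit has $|x|^2\ge\min_k|c(\theta+k\om_0)|-D>1$. So all fixed
points of $P_\theta$ are repelling, and hence simple.
\end{proof}

For $i=0,1,2$, the interval $[y_{ik},y_{(i+1)k}]$ contains
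$P_\theta^{ik}[y_0,y_1]$ and is contained in $P_\theta^{ik}[y_0,y_\infty]$. So
its length is $\lambda(\theta)^{ik}e^{o(k)}$ as $k\to\infty$. Consequently
\begin{equation}\label{crin}
 \Cr(y_0,y_k,y_{2k},y_{3k})=\lambda(\theta)^{-k}e^{o(k)} .
\end{equation}

\subsection{Exit}
Let $\ell_n$ be the first $j<p_n$ with $\nu_j^n\ne\nu_j$. If there is none, let
$\ell_n=p_n$. Then $\ell_n\to\infty$. In either case, (\ref{closest}) shows that
for large $n$, on the whole circle,
\begin{equation}\label{exit}
 \nu_jx_j^n>0\quad(0<j<\ell_n),\qquad
 \nu_{\ell_n}x^n_{\ell_n}\le|x_N^n| .
\end{equation}
Pass to a subsequence such that $\ell_n\equiv\ell\pmod N$ for a fixed
$\ell\in\{1,\dots,N\}$, and $(\ell_n-1)\om_n\to\tau$ in $\T$. Put
$\tau'=\tau-(\ell-1)\om_0$.

\begin{prop}\label{decrease}
If $\theta$ and $\theta+\tau$ are regular and $\lambda(\theta)<1$, then
$$
 \lambda(\theta+\tau')<\lambda(\theta).
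$$
\end{prop}

\begin{proof}
Let $\phi=\theta+\tau$, $P=P_\phi$, and $h=|x_N(\phi)|$. Let $L$ be the set of
points in the fiber over $\phi$ whose $i$-th iterate has sign $\nu_{\ell+i}$ or
equals $0$, for each $0\le i<N$. It is a closed interval, possibly unbounded.
The map $P$ is increasing on $L$ and has no critical points in its interior. By
regularity, all fixed points of $P$ in $L$ are interior. One of them is
$$
 y'=\lim_{k\to\infty}x_{\ell+kN}(\phi).
$$
It lies on the orbit of $y_\infty(\theta+\tau')$, so
$P'(y')=\lambda(\theta+\tau')$.

The map $F$ sends the interval $[-h,h]$ over $\phi$ onto the interval
$[y_0,y_1]$ over $\phi+\om_0$. By (\ref{noper}), $P$ has no fixed point in
$[-h,h]$.

We use the coordinate $\nu_\ell x$ in the fiber over $\phi$, so that
$L\subset[0,\infty)$. Let $l$ be the left endpoint of $L$, and let $\beta$ be the
smallest fixed point of $P$ in $L$. Then $\beta>l$ and $\beta>h$. Put
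$Q=(P|L)^{-1}$ and $\Lambda=P'(\beta)$.

\begin{clm}\label{back}
Let $j\ge1$ and $\phi_n\to\phi$. Every limit point $Z$ of
$x^n_{\ell_n-jN}(\phi_n)$ has the form $Q^j(e)$ with $e\in[P(l),h]$. Moreover,
$P(x)<x$ on $[l,\beta)$.
\end{clm}

\begin{proof}
Passing to the limit in (\ref{exit}), we find that $Z,\dots,P^{j-1}(Z)$ lie in
$L$ and that $P^j(Z)\le h$. This proves the first statement.

All these points lie to the left of $\beta$, since $P$ is increasing on $L$. The
function $P(x)-x$ has constant sign on $[l,\beta)$. Suppose that it is positive.
Then the points $Z<P(Z)<\dots<P^j(Z)$ lie in $[l,h]$, where $P(x)-x$ has a
positive minimum. This is impossible for large $j$.
\end{proof}

Thus $\Lambda\ge1$, the map $Q$ sends $[P(l),\beta]$ into itself, and all its
orbits there increase to $\beta$. The image under $Q^j$ of any fixed
non-degenerate subinterval has length $\Lambda^{-j}e^{o(j)}$.

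Let $Z_i=Q^{ik}(e_i)$, $1\le i\le4$, with arbitrary $e_i\in[P(l),h]$. For large
$k$ we have $Q^k(P(l))\ge Q(h)>h$. So $[Z_i,Z_{i+1}]$ contains $Q^{ik}[h,Q(h)]$
and is contained in $Q^{ik}[P(l),\beta]$. Its length is therefore
$\Lambda^{-ik}e^{o(k)}$, and
\begin{equation}\label{crout}
 \Cr(Z_4,Z_3,Z_2,Z_1)=\Lambda^ke^{o(k)},
\end{equation}
uniformly in the points $e_i$.

Now fix a large $k$. For large $n$, put $m=\ell_n-1-4kN$ and consider the four
points
$$
 x^n_{1+ikN}(\theta),\qquad i=0,1,2,3.
$$
They converge to $y_{ik}$ as $n\to\infty$. By (\ref{exit}) and the periodicity
of $\nu$, their orbits under $F_n$ have the same signs during $m$ steps. So the
fiber map of $F_n^m$ has no critical point on the interval they span. It sends
them to the points
$$
 x^n_{\ell_n-(4-i)kN}(\theta+m\om_n).
$$
Since $N\om_0=0$ in $\T$, we have $\theta+m\om_n\to\phi$. By Claim \ref{back},
along a subsequence these images converge to points $Z_{4-i}$ as in
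(\ref{crout}). Lemma \ref{real}(1), with (\ref{crin}) and (\ref{crout}), gives
$$
 \lambda(\theta)^{-k}\le\Lambda^ke^{o(k)}.
$$
Letting $k\to\infty$, we obtain $\Lambda\ge1/\lambda(\theta)>1$.

In particular $\beta\ne y'$, because $P'(y')\le1$. Now Lemma \ref{real}(2)
yields
$$
 \lambda(\theta+\tau')=P'(y')<1/\Lambda\le\lambda(\theta).
$$
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{trunc}]
By Lemma \ref{hyp} and Proposition \ref{decrease}, we have
$\lambda(\theta+\tau')<\lambda(\theta)$ for all but countably many $\theta$. The
two sides are bounded measurable functions with the same integral over $\T$.
This contradiction shows that the maps $F_n$ do not exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
By Theorem \ref{trunc}, the set in question misses a neighborhood of every
rational number, so it is nowhere dense. Let $\gamma=(|\eps|/\kappa)^{1/6}$. We
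may assume $\gamma<1$, since otherwise the measure estimate is trivial for large
$C$. By Theorem \ref{persist}, the set contains the compact set $\DC(\gamma)$.
The complement of $\DC(\gamma)$ has measure at most
$\sum_{k\ge1}2\gamma k^{-2}<4\gamma$.
\end{proof}

\section*{Appendix: Open Problems}

\noindent\underline{Problem I:}
Theorem \ref{trunc} excludes infinitely renormalizable maps for generic
frequencies. Are they excluded for every irrational frequency, even when the
combinatorics is unbounded? Theorem \ref{persist} shows that this cannot be
deduced from a bound on the periods.

\medskip

\noindent\underline{Problem II:}
The neighborhoods in Theorem \ref{trunc} come from a compactness argument. How
does their size depend on $\eps$ and on the denominator of $\om_0$? What is the
best exponent in Theorem \ref{dich}?

\section*{Nomenclature}

\begin{itemize}
\item[$a_*$] parameter of the forced saddle-node, \S\ref{curve}
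\item[$b$] parabolic point of $x^2-7/4$, \S\ref{sn}
\item[$\Cr$] cross-ratio, \S\ref{prelim}
\item[$G_t$] fiber map of $F^3$ near $b$, \S\ref{curve}
\item[$\ell_n$] exit time, (\ref{exit})
\item[$\lambda,\Lambda$] multipliers at the entry and at the exit, \S\ref{generic}
\item[$\nu$] common itinerary of the critical values, \S\ref{rigidity}, \S\ref{generic}
\item[$\PP$] set of surviving periods, Definition \ref{defren}
\item[$\rho$] the scale $\sqrt{t+u^2}$, \S\ref{curve}
\item[$X_t$] averaged step, Proposition \ref{nf}
\item[$x_j$] $j$-th image of the critical circle, \S\ref{generic}
\end{itemize}

\end{document}
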